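\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ls}{{\lambda{\downarrow}_\sigma}}
\newcommand{\mt}{{\mu{\downarrow}_\tau}}

\begin{document}

\title[Semistandard bases of covers of diagram algebras]
{Semistandard bases of covers of diagram algebras:\\
a short proof and a correction}
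\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof, for the Brauer, walled Brauer and partition algebras,
that the endomorphism algebra of the permutation modules has a semistandard basis
and is a quasi-hereditary cover, $1$-faithful in characteristic other than $2$
and $3$. These statements are due to Bowman, whose theorem also says that the
basis is cellular. That claim is false in small positive characteristic, and we
determine exactly when it holds.
\end{abstract}
\maketitle

\section*{Introduction}

The classical Schur algebra \cite{Green} is the endomorphism algebra of the Young
permutation modules of a symmetric group. It has a cellular basis indexed by pairs
of semistandard tableaux \cite{DJM}. In characteristic $p\neq2,3$ its Schur
functor preserves $\Hom$ and $\Ext^1$ between Weyl-filtered modules \cite{HN}, so
it is a $1$-faithful quasi-hereditary cover in the sense of Rouquier \cite{Rou}.

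Hartmann and Paget \cite{HP} introduced permutation modules for the Brauer
algebra, and $1$-faithful covers of cellularly stratified algebras were
constructed abstractly in \cite{HHKP}. Let $A$ be a Brauer, walled Brauer or
partition algebra, and let $S(A)$ be the endomorphism algebra of its permutation
modules. Bowman's main theorem and its corollaries \cite[Section 7]{Bow} assert
that
\begin{enumerate}
\item $S(A)$ has a basis $\varphi_{\bS\bT}$ indexed by pairs of semistandard
modified tableaux;
\item this basis obeys the multiplication rule of a cellular basis;
\item $\varphi_{\bS\bT}\mapsto\varphi_{\bT\bS}$ is an anti-automorphism, so that
$S(A)$ is cellular;
\item $S(A)$ is a quasi-hereditary cover of $A$, which is $1$-faithful for $p>3$
and Morita equivalent to $A$ for $p=0$.
\end{enumerate}

We prove (1), (2) and (4) in full. \emph{Assertion (3) is false as stated.} We
prove that it holds, for a suitable scaling of the basis, if and only if $p$ does
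not divide an explicit integer $n(A)$. Moreover, in every odd characteristic there
is a Brauer algebra for which $S(A)$ is not cellular with respect to any cell
datum.

The proof rests on one decomposition: a module induced along half-diagrams
restricts to a Young subgroup as a sum over orbits (Proposition \ref{orbits}).
Taking $H^0$ gives the basis, already factorised in a way that forces (2). Taking
$H^1$ gives $1$-faithfulness. The three families are treated together, and we need
no stratification theory, double coset representatives, bi-tableaux or Young
modules. Apart from standard homological algebra, the inputs are the two theorems
on symmetric groups in Section \ref{classical}, both of which are also inputs to
\cite{Bow}.

The closest earlier work besides \cite{Bow} is that of Henke and K\"onig
\cite{HK}, who found a basis and proved quasi-heredity and $1$-faithfulness in the
Brauer case. Paul \cite{Paul} treats permutation modules of partition algebras in
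large characteristic, using dual Specht filtrations of restricted cell modules; we
do not need such filtrations. Modified tableaux come from \cite{Bow}, and
stabilisers of dangles are used in both \cite{HP} and \cite{Bow}. Cutting a
diagram into two halves is the triangular structure studied in \cite{SS}. The
passage from a factorised basis to a heredity chain is familiar from
\cite{DR,EL,KM}; we include the short argument.

\section{Diagram algebras}

Throughout, $K$ is a field of characteristic $p\geq0$ and $\delta\in K$. Modules
are finite-dimensional left modules, and their endomorphisms act on the right.

\subsection{Diagrams and idempotents}\label{diagrams}
The \emph{layers} of $A$ are the integers $r,r-1,\dots,0$ for the partition
algebra $P_K(r,\delta)$, and the non-negative integers $r,r-2,\dots$ for the
Brauer algebra $B_K(r,\delta)$. For the walled Brauer algebra we write
$r=(r',r'')$, and the layers are the pairs $(r'-l,r''-l)$ of non-negative
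integers with $l\geq0$. In that case $\Sigma_t$ denotes a product of two symmetric
groups, compositions and tableaux are pairs, and dominance is componentwise.

For layers $t$ and $s$, a \emph{diagram} in $D(t,s)$ is a set partition of $t$
northern and $s$ southern nodes. In the two Brauer cases all blocks have size two.
In the walled case a block must cross the wall precisely when its nodes lie in the
same row. Let $C(t,s)$ be the vector space with basis $D(t,s)$. Stacking diagrams,
with a factor $\delta$ for each closed component, gives associative products
$C(t,s)\times C(s,q)\to C(t,q)$, and $A=C(r,r)$. We have
$\Sigma_t\subseteq D(t,t)$. Reflection $c\mapsto c^*$ exchanges the two rows,
reverses products and inverts permutations.

As in \cite{Bow}, we assume that $A$ has an idempotent for each layer. That is,
either $\delta\neq0$ or no layer is empty. (Otherwise the last ideal of $A$ has
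square zero, and the construction of \cite{Bow} is not available.) These
idempotents have the form
\[
e_t=\iota_t\rho_t,\qquad \iota_t\in C(r,t),\quad\rho_t\in C(t,r),\quad
\rho_t\iota_t=1 .
\]
Here $\iota_t$ has $t$ through-lines, and its other nodes are joined in pairs (in
a single block, for the partition algebra). If $\delta\ne0$ then $\rho_t$ is a
multiple of $\iota_t^*$. If $\delta=0$ then $\rho_t$ is chosen so that one
through-line of $\rho_t\iota_t$ zigzags along all the arcs. The group $\Sigma_t$
embeds in $e_tAe_t$ by $w\mapsto\iota_tw\rho_t$.

\subsection{Permutation modules}\label{model}
We write $\lambda\vDash t$ for a composition of a layer $t$ into positive parts,
$\Sigma_\lambda$ for its Young subgroup, and $x_\lambda$ for the sum of the
elements of $\Sigma_\lambda$. Let $\Lambda$ be the set of all partitions of all
layers. The objects of study are
\[
M(\lambda)=Ae_t\otimes_{K\Sigma_\lambda}K,\qquad
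M=\bigoplus_{\lambda\in\Lambda}M(\lambda),\qquad S=S(A)=\End_A(M).
\]
By adjunction, for every $A$-module $N$,
\begin{equation}\label{adj}
\Hom_A(M(\lambda),N)\cong(e_tN)^{\Sigma_\lambda}.
\end{equation}

For $\lambda\vDash t$ and $\mu\vDash s$ put
\[
M_t(\mu)=C(t,s)\otimes_{K\Sigma_\mu}K,\qquad
S_{\lambda\mu}=M_t(\mu)^{\Sigma_\lambda},
\]
and write $\bar c$ for the image of $c\in C(t,s)$ in $M_t(\mu)$. Thus $M_t(\mu)$
has a basis indexed by $D(t,s)/\Sigma_\mu$. The rule $\bar c\cdot b=cb$ defines
associative products $S_{\lambda\mu}\times S_{\mu\nu}\to S_{\lambda\nu}$, with
identities $1_\lambda=\bar1\in S_{\lambda\lambda}$.

Right multiplication by $\iota_s$ identifies $M(\mu)$ with $M_r(\mu)$, and left
multiplication by $\rho_t$ identifies $e_tM_r(\mu)$ with $M_t(\mu)$. So
\eqref{adj} says that the homomorphisms $M(\lambda)\to M(\mu)$ are exactly the
maps $\bar c\mapsto ca$, each for a unique $a\in S_{\lambda\mu}$. Therefore
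\begin{equation}\label{S}
S=\bigoplus_{\lambda,\mu\in\Lambda}S_{\lambda\mu}.
\end{equation}
Note that $S_{(1^t)\mu}=M_t(\mu)$ and $S_{(1^t)(1^s)}=C(t,s)$. In particular the
idempotent $\xi=1_{(1^r)}$ satisfies $\xi S\xi=A$ and $\xi S=M$.

\section{Quasi-hereditary covers}

\subsection{A criterion for $1$-faithfulness}\label{criterion}
In this section $S$ is any quasi-hereditary algebra, $\xi\in S$ is an idempotent,
$A=\xi S\xi$, and $F$ is the exact functor $N\mapsto\xi N$. Let
$\mathcal F(\Delta)$ be the category of $S$-modules filtered by standard modules.
It contains the projectives and is closed under kernels of surjections
\cite{Rin}.

Following \cite{Rou}, $S$ is a \emph{cover} of $A$ if $F$ is fully faithful on
projectives, that is, if $S=\End_A(\xi S)$. The cover is \emph{$1$-faithful} if
$F$ induces isomorphisms on $\Hom$ and $\Ext^1$ between objects of
$\mathcal F(\Delta)$. The next lemma is standard.

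\begin{lem}
A cover is $1$-faithful provided that $\Ext^1_A(\xi S,\xi W)=0$ for every standard
module $W$.
\end{lem}

\begin{proof}
Let $P$ be projective and $N\in\mathcal F(\Delta)$. The hypothesis gives
$\Ext^1_A(FP,FN)=0$. Hence $\Hom_S(P,-)$ and $\Hom_A(FP,F-)$ are both exact on
$\mathcal F(\Delta)$. They agree on projectives, and a projective resolution of
$N$ has all its kernels in $\mathcal F(\Delta)$, so they agree on $N$. Taking a
projective presentation of an arbitrary module $N'$, we deduce that
$\Hom_S(N',N)\cong\Hom_A(FN',FN)$. Finally, choose an exact sequence
$0\to\Omega\to P\to N'\to0$ with $P$ projective. Then $\Ext^1_S(N',N)$ and
$\Ext^1_A(FN',FN)$ are both the cokernel of $\Hom_S(P,N)\to\Hom_S(\Omega,N)$.
\end{proof}

\section{Bases of the classical Schur algebra}\label{classical}

\subsection{The semistandard basis}\label{djm}
For compositions $\nu,\nu'$ of a layer $k$, let
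\[
M^0(\nu')=K\Sigma_k\otimes_{K\Sigma_{\nu'}}K\subseteq M_k(\nu'),\qquad
S^0_{\nu\nu'}=M^0(\nu')^{\Sigma_\nu}\subseteq S_{\nu\nu'}.
\]
The map $\bar c\mapsto cx_{\nu'}$ identifies $M^0(\nu')$ with
$K\Sigma_kx_{\nu'}$.

For $\omega\vdash k$, let $T_0(\omega,\nu)$ be the set of semistandard
$\omega$-tableaux of type $\nu$. It is empty unless $\omega$ dominates $\nu$, and
$T_0(\omega,\omega)$ has a single element $\rT^\omega$. Let $\mathfrak t^\nu$ be
the $\nu$-tableau filled in order along its rows. For a standard $\omega$-tableau
$\mathfrak s$, define $d(\mathfrak s)\in\Sigma_k$ by
$\mathfrak s=d(\mathfrak s)\mathfrak t^\omega$, and obtain $\nu(\mathfrak s)$ by
replacing each entry with the index of its row in $\mathfrak t^\nu$. For
$\rS\in T_0(\omega,\nu)$ and $\rT\in T_0(\omega,\nu')$ put
\[
d_\rS=\sum_{\nu(\mathfrak s)=\rS}d(\mathfrak s),\qquad
m_{\rS\rT}=d_\rS\,x_\omega\,d_\rT^* .
\]

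\begin{thm}[\cite{DJM}; see also {\cite[Chapter 4]{Mat}}]
Each $m_{\rS\rT}$ corresponds to an element $\psi_{\rS\rT}\in S^0_{\nu\nu'}$. As
$\omega\vdash k$, $\rS\in T_0(\omega,\nu)$ and $\rT\in T_0(\omega,\nu')$ vary,
these elements form a basis of $S^0_{\nu\nu'}$.
\end{thm}

In the walled case one takes the tensor product of two such bases. Since
$d_{\rT^\omega}=1$, the definition of $m_{\rS\rT}$ gives
\begin{equation}\label{codet}
\psi_{\rS\rT}=\psi_{\rS\rT^\omega}\,\psi_{\rT^\omega\rT},\qquad
\psi_{\rT^\omega\rT^\omega}=1_\omega .
\end{equation}

\subsection{The Hemmer--Nakano theorem}\label{hn}
Let $\mathcal S(\omega)$ be the quotient of $M^0(\omega)=S^0_{(1^k)\omega}$ by the
span of those $\psi_{\rS\rT}$ whose shape strictly dominates $\omega$. This is the
image of the Weyl module under the classical Schur functor, namely the dual of
James's Specht module.

\begin{thm}[\cite{HN}]
If $p\neq2,3$, then for all $\nu\vDash k$ and $\omega\vdash k$,
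\[
H^1(\Sigma_\nu,\mathcal S(\omega))
=\Ext^1_{K\Sigma_k}(M^0(\nu),\mathcal S(\omega))=0.
\]
\end{thm}

This is the $1$-faithfulness of the classical Schur algebra, with a projective
module in the first argument. The version for pairs follows from the K\"unneth
formula.

\section{The Brauer, walled Brauer and partition algebras}

\subsection{Modified diagrams}\label{modified}
Let $U(t,k)\subseteq D(t,k)$ consist of the diagrams in which every block has at
least one northern node and at most one southern node. We regard such a
\emph{half-diagram} as a set partition of the northern row in which $k$ blocks are
labelled by the southern nodes. The group $\Sigma_k$ acts freely on the right by
permuting the labels, and its orbits are called \emph{dangles}. Labelling the $k$
blocks of a diagram which meet both rows shows that
\begin{equation}\label{cut}
\bigsqcup_k\bigl(U(t,k)\times U(s,k)\bigr)/\Sigma_k\longrightarrow D(t,s),
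\qquad(u,v)\longmapsto uv^*,
\end{equation}
is a bijection.

Fix $\lambda\vDash t$, and let $T_\lambda(k)$ be the set of
$\Sigma_\lambda$-orbits on $U(t,k)/\Sigma_k$. These orbits are the row-standard
modified diagrams of \cite{Bow}. Colour each northern node by its row in
$\mathfrak t^\lambda$, and call the multiset of colours in a block its
\emph{content}. For each $\sigma\in T_\lambda(k)$ choose a representative
$u_\sigma\in U(t,k)$ in which labelled blocks of equal content have consecutive
labels. The lengths of these runs of labels form a composition $\ls\vDash k$. When
$k=t$ there is just one orbit; we take $u_\sigma=1$, so that $\ls=\lambda$.

Let $G_\sigma\leq\Sigma_\lambda$ be the stabiliser of the dangle
$u_\sigma\Sigma_k$. The equation $gu_\sigma=u_\sigma\pi_\sigma(g)$ defines a
homomorphism $\pi_\sigma\colon G_\sigma\to\Sigma_k$. Let $N_\sigma$ be its kernel
and put $n_\sigma=|N_\sigma|$.

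\begin{lem}
The image of $\pi_\sigma$ is $\Sigma_\ls$, and $N_\sigma$ is generated by
involutions.
\end{lem}

\begin{proof}
Elements of $G_\sigma$ preserve the contents of blocks. Conversely, two blocks of
equal content are exchanged by an involution in $\Sigma_\lambda$ which fixes all
other nodes. This determines the image. After multiplication by such exchanges of
unlabelled blocks, an element of $N_\sigma$ preserves every block. It is then a
product of transpositions, each of two nodes with the same block and the same
colour.
\end{proof}

Fix a transversal of $\Sigma_\lambda/G_\sigma$, and let $[\sigma]\in C(t,k)$ be
the sum of the diagrams $gu_\sigma$ over $g$ in this transversal. By the lemma,
\begin{equation}\label{norm}
x_\lambda u_\sigma=n_\sigma\,[\sigma]\,x_\ls .
\end{equation}

\begin{eg}
For the Brauer algebra and $\lambda=(3,1)$ there are two orbits with one arc. If
the arc joins the two colours, then $\ls=(2)$ and $n_\sigma=1$. If it does not,
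then $\ls=(1,1)$ and $n_\sigma=2$. For the partition algebra and $\lambda=(5)$,
the labelled blocks $\{1\},\{2,3\},\{4,5\}$ give $\ls=(1,2)$ and $n_\sigma=4$.
\end{eg}

\subsection{Restriction to Young subgroups}\label{orbits}
For a $K\Sigma_k$-module $V$, consider the $K\Sigma_t$-module
$I_t(V)=KU(t,k)\otimes_{K\Sigma_k}V$.

\begin{prop}
Let $\lambda\vDash t$. The maps $v\mapsto[\sigma]\otimes v$ give an isomorphism
\[
\bigoplus_{\sigma\in T_\lambda(k)}V^{\Sigma_\ls}\cong I_t(V)^{\Sigma_\lambda}.
\]
If $p\neq2$, then also
$\bigoplus_{\sigma}H^1(\Sigma_\ls,V)\cong H^1(\Sigma_\lambda,I_t(V))$.
\end{prop}

\begin{proof}
The space $I_t(V)$ is a direct sum of copies of $V$, one for each dangle. Grouping
the dangles into orbits gives
\[
I_t(V)=\bigoplus_\sigma\ \bigoplus_{g\in\Sigma_\lambda/G_\sigma}
gu_\sigma\otimes V\cong\bigoplus_\sigma\Ind_{G_\sigma}^{\Sigma_\lambda}V,
\]
where $G_\sigma$ acts on $V$ through
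$\pi_\sigma\colon G_\sigma\twoheadrightarrow\Sigma_\ls$. Taking invariants proves
the first claim. By Shapiro's lemma,
$H^1(\Sigma_\lambda,I_t(V))\cong\bigoplus_\sigma H^1(G_\sigma,V)$. The second
claim now follows from the inflation--restriction sequence
\[
0\to H^1(\Sigma_\ls,V)\to H^1(G_\sigma,V)\to\Hom(N_\sigma,V),
\]
whose last term is zero for $p\ne2$ because $N_\sigma$ is generated by
involutions.
\end{proof}

\subsection{Homomorphisms between permutation modules}\label{homs}
Let $\lambda\vDash t$ and $\mu\vDash s$. For $\sigma\in T_\lambda(k)$ and
$\tau\in T_\mu(k)$ define
\[
\alpha_\sigma=\overline{[\sigma]}\in S_{\lambda,\ls},\qquad
\beta_\tau=\overline{u_\tau^*}\in S_{\mt,\mu}.
\]
The first element is invariant because $G_\sigma$ fixes $\overline{u_\sigma}$. The
second is invariant because $\pi_\tau(g)u_\tau^*=u_\tau^*g$ for $g\in G_\tau$.

\begin{prop}
The maps $\psi\mapsto\alpha_\sigma\psi\beta_\tau$ give an isomorphism
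\[
\bigoplus_k\ \bigoplus_{\sigma\in T_\lambda(k),\ \tau\in T_\mu(k)}
S^0_{\ls,\mt}\cong S_{\lambda\mu}.
\]
\end{prop}

\begin{proof}
By \eqref{cut} and Lemma \ref{modified}, every right $\Sigma_\mu$-orbit in
$D(t,s)$ contains a diagram $uu_\tau^*$. Here $k$ and $\tau$ are unique, and
$u\in U(t,k)$ is unique up to right multiplication by $\Sigma_\mt$. Hence
$u\otimes\bar w\mapsto\overline{uwu_\tau^*}$ is an isomorphism of
$K\Sigma_t$-modules
\begin{equation}\label{layers}
\bigoplus_k\ \bigoplus_{\tau\in T_\mu(k)}I_t(M^0(\mt))\cong M_t(\mu).
\end{equation}
Take $\Sigma_\lambda$-invariants using Proposition \ref{orbits}, and note that
$[\sigma]\otimes\psi$ is sent to $\alpha_\sigma\psi\beta_\tau$.
\end{proof}

\section{Semistandard bases of the covers}

\subsection{The basis theorem}\label{main}
For $\omega,\lambda\in\Lambda$, write $\omega\rhd\lambda$ if $\omega$ lies in a
smaller layer than $\lambda$, or lies in the same layer and strictly dominates it.
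A \emph{semistandard modified tableau} of shape $\omega\vdash k$ and type
$\lambda$ is a pair $\bS=\rS^\sigma$ with $\sigma\in T_\lambda(k)$ and
$\rS\in T_0(\omega,\ls)$. Let $T_0^*(\omega)$ be the set of those of shape
$\omega$, with any type in $\Lambda$. For $\bS=\rS^\sigma$ and $\bT=\rT^\tau$ in
$T_0^*(\omega)$, of types $\lambda$ and $\mu$, define
\[
\varphi_{\bS\bT}=\alpha_\sigma\,\psi_{\rS\rT}\,\beta_\tau\in S_{\lambda\mu}.
\]
Up to normalisation, this is the homomorphism denoted by
$[\sigma]\otimes[\tau]\otimes m_{\rS\rT}$ in \cite{Bow}; see \eqref{theta} below.
Let $S^{\rhd\omega}$ be the span of the elements $\varphi_{\bS\bT}$ of all shapes
$\eta\rhd\omega$. Finally, put
\[
n(A)=\begin{cases}
2^{\lfloor r/2\rfloor}\,\lfloor r/2\rfloor!&\text{for the Brauer algebra,}\\
\min(r',r'')!&\text{for the walled Brauer algebra,}\\
r!&\text{for the partition algebra.}
\end{cases}
\]

\begin{thm}
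Let $A$ be a Brauer, walled Brauer or partition algebra, and let $S=S(A)$.
\begin{enumerate}
\item[(a)] The elements $\varphi_{\bS\bT}$, for $\omega\in\Lambda$ and
$\bS,\bT\in T_0^*(\omega)$, form a basis of $S$.
\item[(b)] Each $S^{\rhd\omega}$ is an ideal. For $a\in S$ and
$\bS,\bT\in T_0^*(\omega)$ we have
\[
a\varphi_{\bS\bT}\equiv\sum_{\bU\in T_0^*(\omega)}\ell_\bU\,\varphi_{\bU\bT},
\qquad
\varphi_{\bS\bT}\,a\equiv\sum_{\bV\in T_0^*(\omega)}\ell'_\bV\,\varphi_{\bS\bV}
\pmod{S^{\rhd\omega}},
\]
with scalars $\ell_\bU$ independent of $\bT$ and $\ell'_\bV$ independent of $\bS$.
\item[(c)] If $n(A)\neq0$ in $K$, then the elements
$\hat\varphi_{\bS\bT}=n_\tau^{-1}\varphi_{\bS\bT}$ form a cellular basis, with
anti-automorphism $\hat\varphi_{\bS\bT}\mapsto\hat\varphi_{\bT\bS}$.
\item[(d)] If $n(A)=0$ in $K$, then no anti-automorphism of $S$ sends every
$\varphi_{\bS\bT}$ to a scalar multiple of $\varphi_{\bT\bS}$.
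\end{enumerate}
\end{thm}

\begin{proof}
(a) Combine \eqref{S}, Proposition \ref{homs} and Theorem \ref{djm}.

(b) By \eqref{codet} we have $\varphi_{\bS\bT}=X_\bS Y_\bT$, where
\[
X_\bS=\alpha_\sigma\psi_{\rS\rT^\omega}\in S1_\omega,\qquad
Y_\bT=\psi_{\rT^\omega\rT}\beta_\tau\in1_\omega S .
\]
A tableau of type $\omega$ has shape $\eta\unrhd\omega$. Exactly one has shape
$\omega$, and for that one $X=Y=1_\omega$. Let
$J=\sum_{\eta\rhd\omega}S1_\eta S$, an ideal containing $S^{\rhd\omega}$. It
follows from (a) that, modulo $J$, the $X_\bU$ span $S1_\omega$ and the $Y_\bV$
span $1_\omega S$, where $\bU,\bV\in T_0^*(\omega)$. Expanding $aX_\bS$ and
$Y_\bT a$ gives the two congruences modulo $J$. It also follows that
$S1_\omega S$ is spanned modulo $J$ by the basis elements of shape $\omega$. As
this holds for every $\omega$, downward induction gives $J=S^{\rhd\omega}$.

(c) In the three cases $N_\tau$ embeds in
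$\Sigma_2\wr\Sigma_{\lfloor r/2\rfloor}$, in $\Sigma_{\min(r',r'')}$ and in
$\Sigma_r$, respectively. So every $n_\tau$ divides $n(A)$ and is invertible.
Define $\theta\colon M_t(\mu)\to C(t,s)$ by $\theta(\bar c)=cx_\mu$. By
\eqref{cut}, the stabiliser of $uu_\tau^*$ in $\Sigma_\mu$ is $N_\tau$. Thus
$\theta$ sends the class of this diagram to $n_\tau$ times the sum of its orbit,
and so $\theta$ is injective. Reflecting \eqref{norm} gives
$u_\tau^*x_\mu=n_\tau x_\mt[\tau]^*$, whence
\begin{equation}\label{theta}
\theta(\hat\varphi_{\bS\bT})=[\sigma]\,m_{\rS\rT}\,[\tau]^* .
\end{equation}
The linear involution
$\dagger\colon\hat\varphi_{\bS\bT}\mapsto\hat\varphi_{\bT\bS}$ therefore satisfies
$\theta(a^\dagger)=\theta(a)^*$. Let $a=\bar c\in S_{\lambda\mu}$ and
$b\in S_{\mu\nu}$, and write $b^\dagger=\bar d$. Then
\[
\theta(ab)=c\,\theta(b)=c\,x_\mu d^*,\qquad
\theta(b^\dagger a^\dagger)=d\,\theta(a^\dagger)=d\,x_\mu c^* .
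\]
These are reflections of each other, so $(ab)^\dagger=b^\dagger a^\dagger$. The
scalar $n_\tau$ depends only on $\bT$, so the first congruence in (b) holds for
$\hat\varphi$ as well. These are the axioms for a cellular basis \cite{GL}.

(d) Let $\lambda\vdash r$ have one row (one on each side, in the walled case), and
let $\sigma\in T_\lambda(k)$ have as many unlabelled blocks as possible. Then
$n_\sigma=n(A)$. Let $\bT$ be the tableau $\mathfrak t^\lambda$, of shape
$\lambda$ and type $(1^r)$. Let $\bU$ be the tableau of shape $(1^k)$ and type
$(1^r)$ with dangle $u_\sigma\Sigma_k$. For some $w\in\Sigma_k$ we have
\[
Y_\bT=x_\lambda,\qquad X_\bT=\bar1\in S_{(1^r)\lambda},\qquad
X_\bU=u_\sigma w,\qquad Y_\bU=(u_\sigma w)^* .
\]
All four are basis elements. An anti-automorphism of the stated kind would send
$Y_\bT X_\bU$ to a non-zero multiple of $Y_\bU X_\bT$. But
$Y_\bT X_\bU=x_\lambda u_\sigma w=0$ by \eqref{norm}, whereas $Y_\bU X_\bT$ is the
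class of a single diagram and so is non-zero.
\end{proof}

\begin{rmk}
The definition of the spaces $S_{\lambda\mu}$ and the proofs of (a) and (b) work
over any commutative ring. So $S(A)$ and its basis are specialisations of an
integral form over $\mathbb Z[\delta]$.

The argument for (c) is the usual one for Schur algebras \cite{DJM}, where
$\theta$ is always injective because $\Sigma_\mu$ acts freely on permutations. The
proof of assertion (3) in \cite{Bow} reflects elements of $M(\mu)$ as though they
lay in $A$. This amounts to applying $\theta$, which has a kernel whenever $p$
divides some $n_\tau$.
\end{rmk}

\subsection{Weyl modules and faithfulness}\label{cover}
For $\omega\in\Lambda$ the \emph{Weyl module} is
$W(\omega)=S1_\omega/S^{\rhd\omega}1_\omega$. By Theorem \ref{main} it has basis
$\{X_\bS:\bS\in T_0^*(\omega)\}$.

\begin{cor}
The algebra $S(A)$ is a quasi-hereditary cover of $A$, with standard modules
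$W(\omega)$. The cover is $1$-faithful if $p\neq2,3$. The Schur functor is a
Morita equivalence if $p=0$, or more generally if $p\nmid|\Sigma_r|$.
\end{cor}

\begin{proof}
Refine $\rhd$ to a total order. By Theorem \ref{main}(b), the spans of the basis
elements with shapes in an upper set form a chain of ideals. Let $S'$ be the
quotient of $S$ by the ideal for the shapes above $\omega$. We have
$1_\omega S'1_\omega=K$ and $S'1_\omega=W(\omega)$. The next ideal in the chain is
$S'1_\omega S'=\bigoplus_\bT S'1_\omega Y_\bT$, a direct sum of copies of the
projective module $S'1_\omega$. It is thus a heredity ideal, and $S$ is
quasi-hereditary.

Since $\xi S=M$ and $S=\End_A(M)$, the algebra $S$ is a cover of $A=\xi S\xi$. If
$p\nmid|\Sigma_r|$, then each $M(\lambda)$ is a summand of some $Ae_t$, and
$M(1^r)=A$. So $M$ is a projective generator, which gives the Morita equivalence.

Now let $p\neq2,3$, $\omega\vdash k$ and $\lambda\vdash t$. Consider the
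decomposition \eqref{layers} of $1_{(1^t)}S1_\omega=M_t(\omega)$. The summands
from layers smaller than $k$ are spanned by basis elements in $S^{\rhd\omega}$.
The remaining summand is $I_t(M^0(\omega))$, with basis
$u_\sigma\otimes\psi_{\rS\rT}$, and passing to $W(\omega)$ removes exactly those
of shape strictly dominating $\omega$. Hence, as $K\Sigma_t$-modules,
\begin{equation}\label{weyl}
e_t\,\xi W(\omega)\cong1_{(1^t)}W(\omega)\cong I_t(\mathcal S(\omega)),
\end{equation}
where the first map is multiplication by $\rho_t$. Proposition \ref{orbits} and
Theorem \ref{hn} give $H^1(\Sigma_\lambda,e_t\,\xi W(\omega))=0$. By \eqref{adj},
the functor $\Hom_A(M(\lambda),-)$ is therefore exact on any short exact sequence
$0\to\xi W(\omega)\to E\to M(\lambda)\to0$, so the sequence splits. Thus
$\Ext^1_A(M,\xi W(\omega))=0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{rmk}
The module $\xi W(\omega)=I_r(\mathcal S(\omega))$ is the usual cell module of
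$A$. Applying Theorem \ref{main} to $M(\mu)=\xi S1_\mu$ therefore recovers the
Murphy bases and cell filtrations of \cite{HP,Bow}: the multiplicity of
$\xi W(\omega)$ is the number of semistandard modified tableaux of shape $\omega$
and type $\mu$.
\end{rmk}

\subsection{A cover which is not cellular}\label{counter}
Theorem \ref{main}(d) leaves open whether a different basis could always be
cellular. It cannot, even in characteristics where the cover is $1$-faithful.

\begin{prop}
Let $p$ be an odd prime and $A=B_K(2p,4)$. Then $S(A)$ is not a cellular algebra.
\end{prop}

\begin{proof}
Suppose that $S$ is cellular with anti-automorphism $i$. Every simple module then
has a non-degenerate bilinear form for which $i(a)$ is adjoint to $a$
\cite[Sections 2--3]{GL}. So an idempotent $\varepsilon$ and its image
$i(\varepsilon)$ annihilate the same simple modules. The ideal $S\varepsilon S$ is
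the trace in $S$ of the projective covers of the other simple modules, so it is
stable under $i$. Applying $i$ to the product of ideals
$(S1_\lambda S)(S1_\mu S)(S1_\nu S)$ shows that
\begin{equation}\label{sym}
S_{\lambda\mu}S_{\mu\nu}=0\quad\Longrightarrow\quad S_{\nu\mu}S_{\mu\lambda}=0 .
\end{equation}

Take $\lambda=(2p)$, $\mu=(2p-2)$ and $\nu=\varnothing$. Let $z_m\in C(2m,0)$ be
the sum of all perfect matchings of $2m$ nodes, so that $S_{\mu\nu}=Kz_{p-1}$.
Joining two given nodes of $z_m$ by an arc produces $(\delta+2m-2)z_{m-1}$.
Indeed, a matching of the other nodes arises once with a closed loop, and twice
for each of its $m-1$ arcs by rerouting that arc through the two given nodes. For
$m=p-1$ and $\delta=4$ the coefficient is $2p=0$. So every diagram with a southern
arc annihilates $z_{p-1}$.

The space $S_{\lambda\mu}$ has a basis of orbit sums. The only one without
southern arcs is $\alpha_\sigma$, where $\sigma\in T_\lambda(2p-2)$ is the orbit
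of dangles with a single arc. We have $\alpha_\sigma z_{p-1}=p\,z_p=0$, since any
of the $p$ arcs of a matching can be the new one. Hence
$S_{\lambda\mu}S_{\mu\nu}=0$.

On the other hand, if $d\in D(0,2p-2)$ then $\bar d\in S_{\nu\mu}$ and
$\beta_\sigma\in S_{\mu\lambda}$. Their product is the class of the single diagram
$du_\sigma^*$, which is non-zero. This contradicts \eqref{sym}.
\end{proof}

\end{document}
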